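\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\df}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nn}{\nonumber}

\title{$N$-jettiness beam functions at leading $n_f$:\\ N$^4$LO and all higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the coefficient of $n_f^{n-1}$, the highest power of the number of light flavors, in the $n$-loop matching kernels of the quark and gluon $N$-jettiness beam functions. The result holds for every $n$, covers all partonic channels and is exact in the momentum fraction $z$. For $n=4$ it is the complete $n_f^3$ part of the N$^4$LO kernels. The gluon-to-gluon channel involves quark triangles and boxes together with timelike and spacelike bubble chains, and we reduce it to one-fold integrals of elementary functions. The other channels are given in closed form. We also give the four-loop threshold and high-energy limits explicitly.
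\end{abstract}

\section{Introduction}

Percent-level predictions for the LHC require control of infrared radiation at high orders in QCD. The $N$-jettiness variable $\mathcal T_N$~\cite{STW} provides such control, because its distribution at small $\mathcal T_N$ factorizes into hard, soft, jet and beam functions. This factorization is used both for resummation and as a subtraction method~\cite{subtr}.

The beam function describes radiation collinear to an incoming parton of virtuality $t$. For $t\gg\Lambda_{\rm QCD}^2$ it is matched onto parton distributions,
\begin{equation}
 B_i(t,z,\mu)=\sum_j\int_z^1\frac{\df z'}{z'}\,\cI_{ij}(t,z',\mu)\,f_j\Bigl(\frac z{z'},\mu\Bigr).
\end{equation}
The kernel $\cI_{ij}$ is a sum of plus distributions in $t/\mu^2$, which are fixed by the renormalization group, and a boundary term $\delta(t)I_{ij}(z)$. Only the boundary term needs a new calculation at each order.

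The kernels were obtained at NLO in refs.~\cite{NLO} and at NNLO in refs.~\cite{GSTq,GSTg}. At N$^3$LO, the leading-color quark result of ref.~\cite{Behring} was followed by the calculation of all channels by Ebert, Mistlberger and Vita~\cite{EMV}, which was confirmed in ref.~\cite{Baranowski}. Three-loop results now also exist for the related soft functions~\cite{soft} and rapidity beam functions~\cite{DMV}. The four-loop splitting functions, which enter the scale dependence at N$^4$LO, have recently been computed~\cite{P4}. The limit $z\to1$ of $I_{ij}$ is tied to the threshold soft function at every order~\cite{Billis}. To our knowledge, however, no color structure of the four-loop boundary terms has been published with its full $z$ dependence.

In this paper we determine the leading power of $n_f$ at four loops and at all higher orders. With
\begin{equation}
 a=\frac{\alpha_s(\mu)}{4\pi},\qquad b=-\frac43T_Fn_f,\qquad \beta=b\,a,
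\end{equation}
we write
\begin{equation}\label{eq:Ydef}
 I_{ij}(z)=\delta_{ij}\delta(1-z)+\sum_{n\ge1}a^n\Bigl[b^{n-1}\,Y^{(n)}_{ij}(z)+O(n_f^{n-2})\Bigr],
\end{equation}
and we compute $Y_{ij}^{(n)}$ for all $i$, $j$ and $n$. The terms with fewer powers of $n_f$ are not computed, so this is a part of the N$^4$LO correction and not the whole of it.

Our calculation builds on established large-$n_f$ methods. These are the $\overline{\rm MS}$ renormalization of bubble chains~\cite{PMP}, their dispersive representation~\cite{BBB}, and the evaluation of anomalous dimensions at the $d$-dimensional critical point~\cite{Gracey,BG}. The closest applications are to the quark jet function~\cite{GM}, to transverse-momentum distributions~\cite{SV} and to the soft limit of Drell--Yan production~\cite{BB}. A dispersive gluon propagator was used for two-loop mass effects in the quark beam function in ref.~\cite{PSST}. The gluon beam function requires more than a dressed propagator, since quark triangles and boxes contribute at the same order. We show that they separate into two partial waves that do not interfere.

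Section~\ref{sec:setup} derives the bare kernels and renormalizes them. Section~\ref{sec:results} contains the results and their checks, and section~\ref{sec:concl} our conclusions. The quark-loop and endpoint calculations are in appendix~\ref{app:ingr}, and the high-energy limit is in appendix~\ref{app:he}.

\section{Beam functions from the large-$n_f$ limit of collinear radiation}
\label{sec:setup}

We work in $d=4-2\eps$ dimensions, set $\mu=1$, and abbreviate $\bar z=1-z$, $\bar x=1-x$, and so on. The bare kernel $\cI^{\rm b}_{ij}$ is the phase-space integral of the squared collinear splitting amplitude in the gauge $\bar n\cdot A=0$~\cite{RW,Behring}. The incoming parton has momentum $p$ with $\bar n\cdot p=1$. The final state carries total momentum $k$, and $q=p-k$ enters the operator. The measurement fixes $\bar n\cdot q=z$ and $\nu\equiv2p\cdot k=t/z$. One variable $x\in[z,1]$ remains:
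\begin{equation}
 Q^2=-q^2=x\nu,\qquad s=k^2=\bar x\nu,\qquad \mathbf k_\perp^2=y\nu,\qquad y=x-z,\qquad \xi=\frac zx .
\end{equation}
The measurement depends only on $k$, so we may integrate over the final state at fixed $k$. Renormalization takes the form~\cite{NLO,EMV}
\begin{equation}\label{eq:ren}
 \cI_{ij}=Z_i\otimes_t\sum_k\cI^{\rm b}_{ik}\otimes_z\Gamma_{kj},
\end{equation}
where $Z_i$ and $\Gamma_{kj}$ equal the identity plus pure poles in $\eps$. The boundary term is $I_{ij}=\int_0^1\df t\,\cI_{ij}$.

\subsection{Counting of $n_f$ and dressed propagator}

We expand in $1/n_f$ at fixed $\beta$, so that the $Y^{(n)}_{ij}$ form the term of order $1/n_f$. Once closed quark loops are included in the gluon propagator and vertices, every other loop of a forward diagram costs a factor $1/n_f$. At order $1/n_f$ there is one such loop. It must pass through the operator, because the diagram is otherwise scaleless. The contributing splittings are therefore the following.
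\begin{itemize}
\item $qq$: emission of one dressed gluon.
\item $gq$: $q\to qg^*$ with a dressed spacelike gluon.
\item $gg$: $g\to gg^*$ and $g\to q\bar qg^*$, with dressed propagators and with the quark triangle included in the three-gluon vertex.
\item $qg$: the one-loop diagram only.
\end{itemize}
The channels $q\bar q$, $qq'$ and $q\bar q'$ start at order $1/n_f^2$. All light-cone denominators are fixed by the measurement and need no prescription.

The bare coupling is $a_0=a/(1+\beta/\eps)$ to the required accuracy. The dressed propagator is proportional to $d^{\alpha\gamma}(k)/[k^2(1+\Pi)]$, where
\begin{gather}
 d^{\alpha\gamma}(k)=-g^{\alpha\gamma}+\frac{k^\alpha\bar n^\gamma+\bar n^\alpha k^\gamma}{\bar n\cdot k},\qquad
 \Pi(Q^2)=-\frac{b\,a_0D}{\eps}\,(Q^2)^{-\eps},\nn\\
 D=\frac{6e^{\gamma_E\eps}\,\Gamma(1+\eps)\Gamma(2-\eps)^2}{\Gamma(4-2\eps)}=1+\frac53\eps+\dots
\end{gather}
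We define
\begin{equation}\label{eq:A}
 A(Q^2)=\frac{a_0}{1+\Pi}=\frac{a}{1+\beta\,[1-D(Q^2)^{-\eps}]/\eps},\qquad
 \cA=D(Q^2)^{-\eps}A,\qquad \eta=\frac{\eps}{1+\Pi}.
\end{equation}
These are power series in $a$ with coefficients regular at $\eps=0$. They obey
\begin{equation}\label{eq:Aid}
 \eta=\eps+b\cA=(\eps+\beta)\frac Aa,\qquad \frac{\df\cA}{\df\ln Q^2}=-\eta\,\cA .
\end{equation}
A cut timelike chain gives the spectral density
\begin{equation}
 \rho(s)=-\frac1\pi\,{\rm Im}\,\frac{A(-s-i0)}{s+i0}=a_0\delta(s)+\dots
\end{equation}

\subsection{Bare kernels}

We use the abbreviations
\begin{gather}
 m=d-2,\qquad\lambda=\frac2{m^2},\qquad L=\ln\frac{\bar xy}{x^2},\qquad
 \hat p_{gq}(\xi)=\frac{2\bar\xi}{\xi}+\frac m2\,\xi,\qquad \hat p_{qg}(x)=1-\frac{4x\bar x}{m},\nn\\
 G=\frac{\Gamma(4-2\eps)}{6\,\Gamma(2-\eps)^2\Gamma(1-\eps)\Gamma(1+\eps)},\qquad
 H=\frac{4(m+1)}{3m^2}\,\frac{\sin\pi\eps}{\pi\eps}.
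\end{gather}
Splitting functions without a hat have $m=2$. We also need $p_{qq}=(1+z^2)/\bar z$ and $p_{gg}=2(1-z\bar z)^2/(z\bar z)$. The phase space in $k$ supplies the factor $(y\nu)^{-\eps}e^{\gamma_E\eps}/\Gamma(1-\eps)=GD\,(y\nu)^{-\eps}$. For $t>0$ the kernels with an incoming quark are
\begin{align}
 t\,\cI^{\rm b}_{qq}&=2C_F\,GD\int_0^{\bar z\nu}\df s\,\rho(s)\,(y\nu)^{-\eps}\,W_q,
 \qquad W_q=\frac{2z}{\bar z\,x}+\frac m2\,\frac{y}{x^2},\label{eq:bqq}\\
 t\,\cI^{\rm b}_{gq}&=2C_F\,GD\,\frac{a_0}{[1+\Pi(\nu)]^2}\,(\bar z\nu)^{-\eps}\,\hat p_{gq}(z).\label{eq:bgq}
\end{align}
Here $W_q$ follows from ${\rm tr}[\slashed{\bar n}\slashed q\gamma^\alpha\slashed p\gamma^\gamma\slashed q]\,d_{\alpha\gamma}(k)=8\nu x^2W_q$.

In the $gg$ channel we split the amplitude for $g\to q\bar qg^*$ into the part proportional to the vector current of the pair and a remainder orthogonal to it. The first part combines with one-gluon emission into a single spectral integral. The remainder contains no timelike chain. Appendices~\ref{app:tri} and~\ref{app:box} derive
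\begin{align}\label{eq:bgg}
 t\,\cI^{\rm b}_{gg}={}&2C_A\,GD\int_0^{\bar z\nu}\df s\,\rho(s)\,(y\nu)^{-\eps}\,W_g\nn\\
 &+2b\,GH\int_z^1\frac{\df x}{x}\,\cA^2\,e^{-\eps L}\Bigl[C_AR_A+\frac3\eps\,C_FR_F\Bigr],
\end{align}
with $\cA$ and $\eta$ evaluated at $Q^2=x\nu$. The first integrand is
\begin{gather}\label{eq:Wg}
 W_g=\frac{2z}{x\bar z}\Bigl(f+\frac{2y\Delta}{m}\Bigr)+2zy+\frac{z\bar x\phi^2}{2x^2}
 +\frac{2y}{z}\Bigl(\chi^2+\frac{\bar x\phi^2}{mx}+\frac{4\Delta}{m}\Bigr),\\
 \phi=\lambda(x-\eta),\qquad\chi=\frac{m+1}{m}-\phi,\qquad f=x-\bar x\phi,\qquad\Delta=f-x\chi .\label{eq:phi}
\end{gather}
The second is given by
\begin{align}
 R_A&=\frac3{4m}\Bigl[\hat p_{gq}(\xi)\,\tau+\frac{8(m^2-m+1)}{m}\,x\bar x\,\frac{\bar\xi}{\xi}\Bigr],\label{eq:RA}\\
 \tau&=m^2-m+1-4(m-1)x\bar x-\frac{4\bar x}{m}+\frac{4(m^2+1)\,\bar x^2}{m^2(m+1)},\label{eq:tau}\\
 R_F&=(1-2\eps+2\eps^2)\,\hat p_{gq}(\xi)\,\hat p_{qg}(x)-8\eps\,x\bar x\,\frac{\bar\xi}{\xi}.\label{eq:RF}
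\end{align}

\subsection{Renormalization}

Three counterterms are nontrivial already at order $n_f^0$. The kernel $\cI^{\rm b}_{qg}$ is $a_0$ times its one-loop coefficient. Finiteness of $\cI_{qg}$ at $t>0$ then fixes $\Gamma_{gg}$, its $\delta(t)$ term fixes $\Gamma_{qg}$, and finiteness of $\cI_{gg}$ fixes $Z_g$:
\begin{equation}\label{eq:ct}
 \Gamma_{gg}=Z_g^{-1}=1+\frac\beta\eps,\qquad 2n_f\Gamma_{qg}=-\frac{3\beta}{\eps}\,p_{qg}.
\end{equation}
Since $a_0\Gamma_{gg}=a$, the kernel $\cI_{qg}$ is one-loop exact at this order. The counterterms of order $1/n_f$ multiply only the tree-level kernel and add pure poles. Hence $I_{ij}$ is the $\eps^0$ term of $\int_0^1\df t$ of eq.~\eqref{eq:ren}, evaluated with the counterterms~\eqref{eq:ct} alone.

To extract this term, let $\Phi(a,\eps)$ be a power series in $a$ and $\eps$ that vanishes at $a=0$. Define its critical value $\Phi^{\rm c}$, its four-dimensional value $\Phi^0$, and their difference at order $n$:
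\begin{equation}
 \Phi^{\rm c}=\Phi(a,-\beta),\qquad\Phi^0=\Phi(a,0),\qquad
 \cD_n[\Phi]=[\beta^n]\,\frac{\Phi^{\rm c}-\Phi^0}{a}.
\end{equation}
The symbol $[\beta^n]$ extracts a Taylor coefficient. In
\begin{equation}
 \frac{\Phi}{\eps+\beta}=\frac{\Phi^{\rm c}}{\eps+\beta}+\frac{\Phi-\Phi^{\rm c}}{\eps+\beta},
\end{equation}
the first term expands in $a$ into pure poles. The second is regular, because its numerator is divisible by $\eps+\beta$. Therefore
\begin{equation}\label{eq:rule1}
 -\frac{\Phi}{\eps+\beta}\bigg|_{\eps^0}=\sum_{n\ge1}a^nb^{n-1}\,\cD_n[\Phi].
\end{equation}

Now suppose that $t\,\cI$ depends on $a_0$ and $t$ only through $a_0t^{-\eps}$ and equals $\Phi(a,\eps)$ at $t=1$. Then $t\,\cI=\Phi(\bar a(t),\eps)$, where $\bar a$ is the $d$-dimensional running coupling~\cite{MS}, with $\df\bar a/\df\ln t=-\bar a(\eps+b\bar a)$ and $\bar a(1)=a$. For $\eps<0$ it vanishes at $t=0$. Changing variables and using eq.~\eqref{eq:rule1} gives
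\begin{equation}\label{eq:rule2}
 \int_0^1\df t\,\cI\,\bigg|_{\eps^0}=-\int_0^a\frac{\df a'}{a'}\,\frac{\Phi(a',\eps)}{\eps+ba'}\bigg|_{\eps^0}
 =\sum_{n\ge1}a^nb^{n-1}\,\frac{\cD_n[\Phi]}{n}.
\end{equation}
For $z<1$ this applies directly to eq.~\eqref{eq:bqq} and to the $C_A$ part of eq.~\eqref{eq:bgg}. The spectral integrals are regular at $\eps=0$, since
\begin{equation}\label{eq:reg}
 \int_0^{s_0}\df s\,\rho(s)F(s)=F(0)\int_{-\pi}^{\pi}\frac{\df\varphi}{2\pi}\,A(s_0e^{i\varphi})
 +\int_0^{s_0}\df s\,\rho(s)\,[F(s)-F(0)].
\end{equation}

In the $gq$ channel, eqs.~\eqref{eq:Aid}, \eqref{eq:bgq} and~\eqref{eq:ct} give a total derivative,
\begin{equation}\label{eq:Zgq}
 t\,Z_g\cI^{\rm b}_{gq}=2C_FG\,\bar z^{-\eps}\hat p_{gq}(z)\,\frac{\cA A}{a}
 =-\frac1{\eps+\beta}\,\frac{\df}{\df\ln t}\Bigl[2C_FG\,\bar z^{-\eps}\hat p_{gq}(z)\,\cA(t/z)\Bigr].
\end{equation}
Thus eq.~\eqref{eq:rule1} applies, with $\Phi$ equal to the last bracket at $t=1$.

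To the $C_F$ part of eq.~\eqref{eq:bgg} we must add $Z_g\cI^{\rm b}_{gq}\otimes2n_f\Gamma_{qg}$. Eq.~\eqref{eq:Aid} implies
\begin{equation}
 -\frac\beta\eps\,\frac{\cA A}{a}=\frac{\cA A}{a}-\cA-\frac b\eps\,\cA^2 .
\end{equation}
The sum is therefore $3p_{qg}\otimes Z_g\cI^{\rm b}_{gq}+\Phi_F/t$, where
\begin{equation}\label{eq:PhiF}
 \Phi_F=-6C_FG\int_z^1\frac{\df x}{x}\Bigl\{\cA\,\bar\xi^{-\eps}\hat p_{gq}(\xi)p_{qg}(x)
 +\frac{b\cA^2}{\eps}\Bigl[\bar\xi^{-\eps}\hat p_{gq}(\xi)p_{qg}(x)-He^{-\eps L}R_F\Bigr]\Bigr\}.
\end{equation}
The square bracket equals $\eps\,h+O(\eps^2)$, with
\begin{equation}
 h=p_{gq}(\xi)\Bigl[p_{qg}(x)\Bigl(\ln\frac{\bar x}{x}+\frac23\Bigr)+2x\bar x\Bigr]+8x\bar x\,\frac{\bar\xi}{\xi}.
\end{equation}
So $\Phi_F$ is regular, and eq.~\eqref{eq:rule2} applies to it.

\section{Results}
\label{sec:results}

It remains to evaluate each $\Phi$ at the two values of $\eps$, with $t=1$. Let
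\begin{equation}
 \ell=\frac53+\ln z,\qquad\ell_x=\ell-\ln x,\qquad\ell_1=\ell-\ln\bar z,\qquad
 \Lambda_n(\ell)=\frac{{\rm Im}\,(\ell+i\pi)^{n+1}}{(n+1)\pi}.
\end{equation}
At $\eps=0$ we have $\cA=a/(1-\beta\ell_x)$ and $\eta=b\cA$. By eq.~\eqref{eq:reg}, the measure $GD\,\df s\,\rho\,(y\nu)^{-\eps}$ becomes $a\,\df x\sum_n\beta^n\varrho_n$, where
\begin{equation}\label{eq:varrho}
 \varrho_n=\Lambda_n(\ell)\,\delta(\bar x)-n\biggl[\frac{\Lambda_{n-1}(\ell-\ln\bar x)}{\bar x}\biggr]_+,\qquad
 \sum_{n\ge0}\frac{\sigma^n}{n!}\,\varrho_n=-\frac{\sin\pi\sigma}{\pi}\,e^{\sigma\ell}\,\bar x^{-1-\sigma}.
\end{equation}
At $\eps=-\beta$ we have $\cA=a$, $\eta=0$ and $A=(a/D)(Q^2)^{-\beta}$. The same measure then gives $aG$ times the average
\begin{equation}\label{eq:avg}
 \langle W\rangle=\int_z^1\df x\,\frac{\bar x^{-1-\beta}y^\beta\,W}{\Gamma(-\beta)\Gamma(1+\beta)},\qquad
 \langle\bar x^j\rangle=\frac{(-\beta)_j}{j!}\,\bar z^j,
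\end{equation}
where $(\cdot)_j$ is the Pochhammer symbol. From now on, everything under $[\beta^n]$ is taken at $\eps=-\beta$, that is at $m=2+2\beta$. We write $G_n=[\beta^n]G$ and $g_n(w)=[\beta^n]\,Ge^{\beta w}$, with $g_{-1}=0$. The formulas below are for $z<1$, and the endpoint is added in eq.~\eqref{eq:eik}.

\paragraph{Vanishing channels.}
Section~\ref{sec:setup} showed that
\begin{equation}
 Y^{(n)}_{qg}=Y^{(n)}_{q\bar q}=Y^{(n)}_{qq'}=Y^{(n)}_{q\bar q'}=0\qquad(n\ge2).
\end{equation}

\paragraph{The $qq$ channel.}
The averages $\langle1/x\rangle=z^\beta$ and $\langle y/x^2\rangle=(1+\beta)\bar z\,z^\beta$ give
\begin{equation}\label{eq:Pqq}
 \Phi^{\rm c}_{qq}=2aC_F\,G\,z^\beta\bigl[p_{qq}+(2\beta+\beta^2)\bar z\bigr].
\end{equation}
At $m=2$, integration by parts gives
\begin{equation}
 -\sigma\int_z^1\df x\,\bar x^{-1-\sigma}W_q=\bar z^{-\sigma}(p_{qq}+\sigma\bar z)-\sigma(p_{qq}-\sigma z)\int_z^1\frac{\df x}{x}\,\bar x^{-\sigma}.
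\end{equation}
The last integral is $\sum_k\sigma^kj_k$. Here $j_0=-\ln z$, and $j_k=\zeta_{k+1}-S_{1,k}(z)$ for $k\ge1$, where $S_{1,k}$ is a Nielsen polylogarithm. Eq.~\eqref{eq:rule2} now yields
\begin{align}\label{eq:Yqq}
 Y^{(n)}_{qq}=\frac{2C_F}{n}\biggl\{&p_{qq}\bigl[g_n(\ln z)-\Lambda_n(\ell_1)\bigr]
 +\bar z\bigl[2g_{n-1}(\ln z)+g_{n-2}(\ln z)-n\Lambda_{n-1}(\ell_1)\bigr]\nn\\
 &+\sum_{k=0}^{n-1}\frac{n!}{k!}\,j_{n-1-k}\bigl[p_{qq}\Lambda_k(\ell)-kz\,\Lambda_{k-1}(\ell)\bigr]\biggr\}.
\end{align}

\paragraph{The $gq$ channel.}
Eqs.~\eqref{eq:rule1} and~\eqref{eq:Zgq} give, for quarks and antiquarks alike,
\begin{equation}\label{eq:Ygq}
 Y^{(n)}_{gq}=2C_F\Bigl\{p_{gq}(z)\bigl[g_n(\ln\bar z)-\ell^n\bigr]+z\,g_{n-1}(\ln\bar z)\Bigr\}.
\end{equation}

\paragraph{The $gg$ channel.}
At $\eta=0$ the function $W_g$ is a polynomial in $x$, and eq.~\eqref{eq:avg} gives
\begin{align}
 \langle W_g\rangle={}&\frac{2z}{\bar z}+z\bar z\Bigl[2+2\beta+2\lambda\beta-\frac{\lambda^2\beta}{2}\Bigr]
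 +\frac{2\bar z}{z}\biggl\{(1+\beta)(1+\lambda^2\beta^2)+2\lambda\beta^2\nn\\
 &+\beta\bar z\Bigl[\lambda(1-2\beta)-\frac{\lambda^2}{4}(1+2\beta)^2\Bigr]
 -\frac{\beta(1-\beta)}{12}\,\bar z^2\bigl[8\lambda+\lambda^2(1+2\beta)\bigr]\biggr\},
\end{align}
with $\lambda=1/[2(1+\beta)^2]$. At $m=2$ we have $W_g=W_0+\eta W_1+\eta^2W_2$ and $R_A=R_0$, where
\begin{align}
 W_0&=\frac{2z}{\bar z}\Bigl(1-\frac{\bar x}{2}+\bar x^2\Bigr)+2zy-\frac{15}{8}z\bar x+\frac{2y}{z}\Bigl(1-\frac78\bar x+\frac{17}{8}\bar x^2\Bigr),\nn\\
 W_1&=\frac{2z\bar x}{\bar z}-z+\frac{3z\bar x}{4x}+\frac{9y\bar x}{2z},\qquad
 W_2=\frac{z\bar x}{8x^2}+\frac{y(1+x)}{4zx},\nn\\
 R_0&=\frac yz\Bigl(2+\frac x2-\frac{x^2}{4}\Bigr)+\frac zx\Bigl(1-2x+\frac{17}{8}x^2\Bigr).
\end{align}
In eq.~\eqref{eq:PhiF} the terms with $p_{qg}$ cancel at the critical point. Writing $Y^{(n)}_{gg}=C_AY^{(n)}_A+C_FY^{(n)}_F$, we obtain
\begin{align}
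 Y^{(n)}_A={}&\frac2n\,[\beta^n]\,G\Bigl\{\langle W_g\rangle+\beta H\int_z^1\frac{\df x}{x}\,e^{\beta L}R_A\Bigr\}\nn\\
 &-\frac2n\int_z^1\df x\,\Bigl\{\varrho_nW_0+\sum_{k=0}^{n-1}\ell_x^k\varrho_{n-1-k}W_1
 +\sum_{k=0}^{n-2}(k+1)\ell_x^k\varrho_{n-2-k}W_2+\frac nx\,\ell_x^{n-1}R_0\Bigr\},\label{eq:YA}\\
 Y^{(n)}_F={}&\frac{3}{C_F}\,p_{qg}\otimes Y^{(n)}_{gq}
 -\frac6n\int_z^1\frac{\df x}{x}\Bigl\{[\beta^n]\,GHe^{\beta L}R_F-p_{gq}(\xi)p_{qg}(x)\,\ell_x^n-n\,h\,\ell_x^{n-1}\Bigr\}.\label{eq:YF}
\end{align}
The integrands are polynomials in $\ln x$, $\ln\bar x$, $\ln(x-z)$ and $\ln z$. Their rational coefficients have poles in $x$ only at $0$ and $1$. At every order the integrals therefore evaluate to harmonic polylogarithms with the letters $1/z$ and $1/(1-z)$. The other letters found in ref.~\cite{EMV}, including the square root, never occur at leading $n_f$.

\paragraph{Endpoint.}
With $C_q=C_F$ and $C_g=C_A$, the terms singular at $z=1$ are to be read as
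\begin{gather}\label{eq:eik}
 Y^{(n)}_{ii}\Big|_{z\to1}=\frac{4C_i}{n}\biggl\{\biggl[\frac{G_n-\Lambda_n(\frac53-\ln\bar z)}{\bar z}\biggr]_++d_n\,\delta(\bar z)\biggr\},\\
 d_n=\frac{\Lambda_{n+1}(5/3)}{n+1}+G_{n+1}\sum_{k=1}^n\frac1k-[\beta^n]\,GK,\qquad
 K=\frac{\ln D}{\eps}-\psi(1-\eps)-\gamma_E .\label{eq:dn}
\end{gather}
The constants $d_n$ are derived in appendix~\ref{app:end}.

\paragraph{N$^4$LO.}
For $T_F=1/2$, the $n_f^3$ part of the coefficient of $(\alpha_s/4\pi)^4$ is $-\frac{8}{27}n_f^3\,Y^{(4)}_{ij}$. The polynomials needed are
\begin{align}
 g_4(w)&=\frac{w^4}{24}+\frac{5w^3}{18}-\frac{w^2}{6}+\Bigl(\frac13-2\zeta_3\Bigr)w-\frac13-\frac{10}{3}\zeta_3+3\zeta_4,\nn\\
 \Lambda_4(\ell)&=\ell^4-2\pi^2\ell^2+\frac{\pi^4}{5},
\end{align}
together with $g_{k-1}=g_k'$ and $\Lambda_{k-1}=\Lambda_k'/k$. The kernels with an incoming quark are
\begin{align}
 Y^{(4)}_{qq}=\frac{C_F}{2}\Bigl\{&p_{qq}\bigl[g_4(\ln z)-\Lambda_4(\ell_1)+4(\ell^3-\pi^2\ell)j_0+(12\ell^2-4\pi^2)j_1+24\ell j_2+24j_3\bigr]\nn\\
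 &+\bar z\bigl[2g_3(\ln z)+g_2(\ln z)-4\ell_1^3+4\pi^2\ell_1\bigr]\nn\\
 &-z\bigl[(12\ell^2-4\pi^2)j_0+24\ell j_1+24j_2\bigr]\Bigr\},\\
 Y^{(4)}_{gq}=2C_F\Bigl\{&p_{gq}(z)\bigl[g_4(\ln\bar z)-\ell^4\bigr]+z\,g_3(\ln\bar z)\Bigr\}.
\end{align}
The $gg$ kernel is given by eqs.~\eqref{eq:YA} and~\eqref{eq:YF} at $n=4$. The coefficient of $\delta(1-z)$ in $Y^{(4)}_{ii}$ is $C_id_4$, with
\begin{equation}
 d_4=\frac{1291}{243}-\frac{991}{54}\zeta_2+\frac{55}{18}\zeta_3+\frac{95}{3}\zeta_4-\zeta_2\zeta_3-\frac{73}{10}\zeta_5 .
\end{equation}

\paragraph{Checks.}
None of the following results was used as input.

At two loops, $Y^{(2)}_{gq}$ agrees with ref.~\cite{GSTg} for all $z$. Eq.~\eqref{eq:YA} integrates to
\begin{align}
 Y^{(2)}_A={}&-p_{gg}\Bigl[\frac13+\ell_1^2-\frac{\pi^2}{3}\Bigr]+\Bigl(\frac{26}{3z}-6+7z-\frac{26}{3}z^2\Bigr)\ln\frac{\bar z}{z}
 -\frac{136}{9z}+\frac{38}{3}-\frac{44}{3}z+\frac{154}{9}z^2\nn\\
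 &-(1+z)\Bigl[4\,{\rm Li}_2(z)-4\zeta_2+3\ln^2z+\frac73\ln z\Bigr].
\end{align}
This agrees with eq.~(3.6) of that reference, and so does $d_2=\frac{82}{27}-\frac52\zeta_2-\frac53\zeta_3$. For $Y^{(2)}_F$ we compared all $1/z$ terms and the moment $\int_0^1\df z\,z\,Y^{(2)}_F=-137/54$, again with agreement.

At three loops, $Y^{(3)}_{qq}$ reproduces every term of the $n_f^2$ function in eq.~(20) of ref.~\cite{Behring}. The kernels $Y^{(3)}_{gq}$ and $Y^{(3)}_{gg}$ reproduce all nine coefficients of $n_f^2\ln^kz/z$ printed in ref.~\cite{EMV}, as shown in appendix~\ref{app:he}. We have not compared these two kernels with the electronic three-loop results at generic $z$. The constant $d_3=-\frac{16}{243}-\frac{17}{2}\zeta_2-\frac59\zeta_3+\frac{31}{4}\zeta_4$ matches the three-loop threshold soft function~\cite{LMSZ}, as required by ref.~\cite{Billis}.

Finally, the poles discarded in eq.~\eqref{eq:rule2} must be those of the PDF counterterm. Hence $\Phi^{\rm c}_{qq}$ and the $C_A$ part of $\Phi^{\rm c}_{gg}$ must equal the splitting functions for $z<1$. Eq.~\eqref{eq:Pqq} is indeed the known all-order result~\cite{Gracey}. For the gluon we find the two-loop $C_An_f$ splitting function for all $z$. At four loops, the $1/z$ coefficient and the difference of the second and third moments agree with the $C_An_f^3$ term in eq.~(3.14) of ref.~\cite{Davies}.

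\section{Conclusions}
\label{sec:concl}

We have obtained the leading-$n_f$ part of all $N$-jettiness beam function kernels at every loop order, with exact dependence on $z$. The results are eqs.~\eqref{eq:Yqq}, \eqref{eq:Ygq}, \eqref{eq:YA}, \eqref{eq:YF} and~\eqref{eq:eik}. They extend the N$^3$LO calculation of ref.~\cite{EMV} by the complete $n_f^3$ term at N$^4$LO and by its analog at each higher order.

There is no reason for these terms to dominate numerically at $n_f=5$. They are exact parts of the QCD result, and a full four-loop calculation will have to reproduce them. The bare kernels of section~\ref{sec:setup} are differential in $\mathbf k_\perp^2$ through the variable $x$. They can therefore also serve as a starting point for other unpolarized beam functions that measure only the total radiated momentum.

\appendix
\section{Ingredients for the calculation}
\label{app:ingr}

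\subsection{Three-gluon vertex with the quark triangle}
\label{app:tri}

The general one-loop vertex is known~\cite{DOT}. We derive the special case needed here. Write the polarization of the incoming gluon as $\ve=\ve_T+\kappa p$, with $\ve_T$ orthogonal to $p$ and $q$. Let $\Pi_Q=\Pi(Q^2)$ and $\Pi_s=\Pi(-s-i0)$. Denote by $\alpha$ and $\gamma$ the indices of the legs $q$ and $k$. Lorentz invariance, Bose symmetry and the Ward identity in $p$ give
\begin{equation}
 V^{\alpha\gamma}=\ve_T^\alpha X^\gamma-\ve_T^\gamma X'^\alpha
 +\kappa\bigl[(1+\Pi_s)(k^2g-kk)^{\alpha\gamma}-(1+\Pi_Q)(q^2g-qq)^{\alpha\gamma}\bigr].
\end{equation}
Here $X=x_1p+x_2k$, with tree value $2p-k$. The vector $X'$ follows from $X$ by $k\leftrightarrow q$, which exchanges $x\leftrightarrow\bar x$ and $\Pi_s\leftrightarrow\Pi_Q$. The Ward identity $k\cdot X=Q^2(1+\Pi_Q)$ fixes $x_1=2x(1+\Pi_Q)-2\bar xx_2$.

To find $x_2$, contract the triangle with $p_\gamma$ and with a vector $\ve'_\alpha$ orthogonal to $p$ and $q$. The denominator is $l^2(l+p)^2(l+q)^2$, and the trace is
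\begin{equation}
 8\,(l\cdot\ve_T)(l\cdot\ve')\,p\cdot(2l+q)-4\,l^2\,(\ve_T\cdot\ve')\,p\cdot(l+q).
\end{equation}
The second term is a bubble, and the first is done with Feynman parameters. In terms of the scalar bubble $B(k^2)\propto(-k^2)^{-\eps}$, the integral is
\begin{equation}
 \nu\,(\ve_T\cdot\ve')\Bigl[B(s)-\frac1{m+1}\int_0^1\df w\,B(ws+\bar wq^2)\Bigr].
\end{equation}
The Ward identity at $p\to0$ requires $x_2=-(1+\Pi)$ at $s=q^2$, which fixes the normalization:
\begin{equation}
 x_2=-1-\frac{m+1}{m}\,\Pi_s+\lambda\,(\bar x\,\Pi_s+x\,\Pi_Q).
\end{equation}
Separating the coefficient of $\Pi_s$, we write $V=(1+\Pi_s)V_1+(1+\Pi_Q)U$. With $c=(m+1)/m-\lambda\bar x$ and the functions of eq.~\eqref{eq:phi},
\begin{align}
 V_1^{\alpha\gamma}&=c\,\ve_T^\alpha(2\bar xp-k)^\gamma-\bar x\,\ve_T^\gamma\bigl[2p+\lambda(q-2xp)\bigr]^\alpha+\kappa(k^2g-kk)^{\alpha\gamma},\label{eq:V1}\\
 U^{\alpha\gamma}&=\ve_T^\alpha(2fp+\phi k)^\gamma+\chi\,\ve_T^\gamma(q-2xp)^\alpha-\kappa(q^2g-qq)^{\alpha\gamma}.
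\end{align}
Note that $k_\gamma V_1^{\alpha\gamma}=0$, and that $V_1$ vanishes for a real gluon $k$ with physical polarization.

The operator contracts the leg $q$ with $\ve_q=e_\perp-\bar n\,(e_\perp\cdot q)/z$, where $e_\perp$ runs over a transverse basis. Put $\vartheta=\ve_T\cdot\ve_q$ and $\varpi=p\cdot\ve_q$. Then $u^\gamma=\ve_{q\alpha}U^{\alpha\gamma}$ satisfies
\begin{gather}
 u=\vartheta\,(2fp+\phi k)-2x\chi\varpi\,\ve_T+\kappa Q^2\ve_q,\nn\\
 k\cdot u=Q^2(\vartheta+\kappa\varpi),\qquad\bar n\cdot u=\vartheta(2f+\bar z\phi)+2x\chi\kappa\varpi .
\end{gather}
With $r=2y/z$, the sums over $\ve$ and $e_\perp$ are
\begin{gather}
 \sum\vartheta^2=m+2r+r^2,\qquad\sum\vartheta\kappa\varpi=-r-r^2,\qquad\sum\kappa^2\varpi^2=r^2,\nn\\
 \sum\varpi^2=\frac{m\nu y}{z^2},\qquad\sum\kappa^2=\frac{4my}{\nu}.
\end{gather}
Inserting them into $u\cdot d\cdot u=-u^2+2(k\cdot u)(\bar n\cdot u)/\bar z$ gives
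\begin{equation}\label{eq:udu}
 \frac1\nu\sum u\cdot d\cdot u=m\bar x\phi^2+\frac{4xy}{z^2}\bigl(\bar x\phi^2+mx\chi^2+4x\Delta\bigr)+4mx^2y+\frac{4x}{\bar z}\,(mf+2y\Delta).
\end{equation}
Multiplication by $z/(2mx^2)$ gives $W_g$ in eq.~\eqref{eq:Wg}. The factor $1/x^2$ comes from the propagators $1/Q^4$. The remaining factor is fixed by the one-loop limit $W_g=p_{gg}$ at $x=1$, $\eta=\eps$.

\subsection{The quark-pair cut}
\label{app:box}

Let the quarks have momenta $k_1$ and $k_2$. Define $J^\gamma=\bar u_1\gamma^\gamma v_2$, $\omega=p\cdot k_1/p\cdot k$ and $w=1-2\omega$. Up to couplings and the factor $1/[Q^2(1+\Pi_Q)]$, the amplitude is
\begin{equation}\label{eq:amp}
 \frac12\{T^a,T^b\}\,M_++[T^a,T^b]\Bigl(\frac12M_--\frac{\ve_{q\alpha}V^{\alpha\gamma}d_{\gamma\delta}J^\delta}{s\,(1+\Pi_s)}\Bigr).
\end{equation}
Here $M_\pm=M_t\pm M_u$, and $M_{t,u}$ are the two quark-exchange diagrams. For $\ve\to p$ one has $M_+=0$ and $M_-=-2J\cdot\ve_q$. The Ward identity requires this to cancel the $\kappa$ term of $V_1$, which fixes the relative sign.

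An overline denotes the average over the pair phase space, whose weight is $(\omega\bar\omega)^{-\eps}\df\omega$, with spins summed. We need
\begin{equation}
 \overline{w^2}=\frac1{m+1},\qquad\overline{(\omega\bar\omega)^{-1}}=-\frac{2(1-2\eps)}{\eps},\qquad
 \overline{J^\gamma J^{*\delta}}=\frac{2m}{m+1}\,(k^\gamma k^\delta-s\,g^{\gamma\delta}).
\end{equation}
We now take $\ve\to\ve_T$ and treat the two physical polarizations of the leg $q$ in turn.

For a polarization $\ve'$ orthogonal to $p$ and $q$,
\begin{gather}
 M_t=-\frac{E+E'}{\omega\nu},\qquad M_u=-\frac{E-E'}{\bar\omega\nu},\nn\\
 E=2(\ve_T\cdot k_1)\,J\cdot\ve'+\tfrac12\,\bar u_1\slashed p\,[\slashed\ve_T,\slashed\ve']\,v_2,\qquad E'=(\ve_T\cdot\ve')\,J\cdot p .
\end{gather}
Summed over spins, $\ve_T$ and $\ve'$, and in units of $\omega\bar\omega\nu^2$, the traces are
\begin{equation}
 |E|^2=\mathcal E\equiv(m-1)(2m-8x\bar x)+8\bar x^2w^2,\qquad|E'|^2=2m,\qquad EE'^*=-4\bar xw .
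\end{equation}
It follows that
\begin{equation}
 |M_+|^2=(2m-8x\bar x)\Bigl(\frac{m}{\omega\bar\omega}-4\Bigr),\qquad|M_-|^2=|M_+|^2-4(\mathcal E-2m).
\end{equation}
The projection of $M_-$ on the components of $J$ is $-4cE'/\nu$. Its squared norm is $8m^2c^2/(m+1)$.

For the longitudinal polarization we contract the leg $q$ with $p$:
\begin{equation}
 M_+=-\frac{2(\ve_T\cdot k_1)\,J\cdot p}{\omega\bar\omega\nu},\qquad M_-=wM_+ .
\end{equation}
Averaged over $\ve_T$, this gives $\overline{|M_+|^2}=8s/m$. The projection of $M_-$ is $-\lambda\,J\cdot\ve_T$, and the orthogonal remainder has squared norm $8s(m-1)/m^3$.

Comparison with eq.~\eqref{eq:V1} shows that, for both polarizations, the $V_1$ term in eq.~\eqref{eq:amp} cancels exactly the projection of $\frac12M_-$. This also checks the $s$-channel cut of the triangle. What remains of $M_-$ is a conserved amplitude $M_-^\perp$ orthogonal to $J$, which does not interfere with the $U$ term. The amplitude $M_+$ does not interfere with it either, because of its color structure.

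The square of the $U$ term, integrated over the pair, is $\rho(s)\,u\cdot d\cdot u$ for $s>0$. One-gluon emission supplies the missing $a_0\delta(s)$, because $V_1$ vanishes there. The factor $1+\Pi_Q$ in $V$ cancels against the dressed propagator. This proves the first line of eq.~\eqref{eq:bgg}.

The remainder is $(C_F-C_A/4)\,|M_+|^2+(C_A/4)\,|M_-^\perp|^2$. We divide its transverse part by $m^2$. We multiply its longitudinal part by $4x/\nu$, which normalizes the polarization vector. With $\tau$ from eq.~\eqref{eq:tau}, the results are
\begin{equation}
 w_T=-\frac{8C_F}{m\eps}(1-2\eps+2\eps^2)\,\hat p_{qg}(x)-\frac{2C_A}{m^2}\,\tau,\qquad
 w_L=\frac{8x\bar x}{m}\Bigl[4C_F-C_A\frac{m^2-m+1}{m^2}\Bigr].
\end{equation}
The sum over $e_\perp$ weights these with $m+2r+r^2$ and $2r+r^2$, respectively. This gives
\begin{equation}
 \mathcal R=\frac1\xi\Bigl[2\hat p_{gq}(\xi)\,w_T+\frac{4\bar\xi}{\xi}\,w_L\Bigr]
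 =-\frac{16}{3m\xi}\Bigl[C_AR_A+\frac3\eps\,C_FR_F\Bigr].
\end{equation}
Its normalization follows by comparison with the $U$ term. In the first line of eq.~\eqref{eq:bgg} we replace
\begin{equation}
 \frac{C_A}{m}\sum u\cdot d\cdot u\;\to\;\frac{m+1}{2m}\,s\,\mathcal R,\qquad
 \rho(s)\;\to\;-b\,A^2(Q^2)\,D\,\frac{\sin\pi\eps}{\pi\eps}\,s^{-1-\eps}.
\end{equation}
The last expression is the one-bubble term of $\rho$ divided by $(1+\Pi_Q)^2$. This yields the second line of eq.~\eqref{eq:bgg}.

\subsection{Endpoint contribution}
\label{app:end}

As $z\to1$, both $W_q$ and $W_g$ tend to $2/\bar z$, and all other terms are integrable. Expanding $\rho$ in $a_0$ and integrating over $s$, the singular part of the bare kernel is
\begin{equation}
 \frac{4C_i}{t\bar z}\sum_{k\ge1}a_0^k\Bigl(\frac b\eps\Bigr)^{k-1}(t\bar z)^{-k\eps}F(\eps,k\eps),\qquad
 F(\eps,\sigma)=\frac{e^{\gamma_E\eps}D^{\sigma/\eps-1}}{\Gamma(1+\sigma-\eps)\Gamma(1-\sigma)}.
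\end{equation}
The coefficient of $\delta(\bar z)$ is its integral over $t$ and $\bar z$ from $0$ to $1$,
\begin{equation}
 \frac{4C_i}{b\,\eps}\sum_{k\ge1}\frac{\theta^k}{k^2}\,F(\eps,k\eps),\qquad\theta=\frac{\beta}{\eps+\beta}.
\end{equation}
As in ref.~\cite{GM}, we expand $F=\sum_jF_j(\eps)\sigma^j$. Here $F_0=G$, $F_1=GK$ and $F_j(0)=\Lambda_j(5/3)/j!$. Apart from the factor $4C_i/b$, the contributions are as follows.
\begin{itemize}
\item The term $j=0$ is $G\,{\rm Li}_2(\theta)/\eps$, where ${\rm Li}_2(\theta)=-\sum_n\frac1n(-\beta/\eps)^n\sum_{k\le n}\frac1k$.
\item The term $j=1$ is $GK\ln(1+\beta/\eps)$.
\item A term with $j\ge2$ has no poles and tends to $(j-2)!\,F_j(0)\,\beta^{j-1}$.
\end{itemize}
Collecting the coefficient of $\beta^n\eps^0$ gives $d_n/n$, with $d_n$ as in eq.~\eqref{eq:dn}.

\section{High-energy limit of the kernels}
\label{app:he}

For $z\to0$ we set $y\to x$ and $\bar\xi\to1$ and keep the terms proportional to $1/z$. Eq.~\eqref{eq:Ygq} gives $zY^{(n)}_{gq}\to4C_F(G_n-\ell^n)$. In the $gg$ channel the critical integrals become Beta functions. Including $\Phi_F$, they combine to
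\begin{equation}
 \frac za\,\Phi^{\rm c}_{gg}\to2(C_A-2C_F)\,G\,\frac{(1+2\beta)(2+3\beta)(3+2\beta)}{3(1+\beta)^2}.
\end{equation}
The $\ell$ derivative of the second integral in eq.~\eqref{eq:YA} is $n$ times the same integral at order $n-1$. Multiplied by $z$, it therefore tends to $\sum_k\binom nkc_k\,\ell^{n-k}$. Evaluating it at $\ell=0$ gives
\begin{gather}
 c_0=2,\qquad c_1=\frac{13}{3},\qquad c_2=\frac{71}{9}-4\zeta_2,\qquad c_3=\frac{851}{36}-13\zeta_2,\nn\\
 c_4=\frac{2651}{27}-\frac{148}{3}\zeta_2+36\zeta_4 .
\end{gather}
For eq.~\eqref{eq:YF} we need integrals of $(-\ln x)^k$ over $[0,1]$. With the weight $p_{qg}$ and $k=0,\dots,4$ they are $\frac23$, $\frac{13}{18}$, $\frac{89}{54}$, $\frac{583}{108}$ and $\frac{3677}{162}$. With the weight $\lim_{z\to0}zh/x$ and $k=0,\dots,3$ they are
\begin{equation}
 \frac{26}{9},\qquad\frac{89}{27}+\frac43\zeta_2,\qquad\frac{547}{81}+\frac{26}{9}\zeta_2+\frac83\zeta_3,\qquad
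 \frac{3281}{162}+\frac{89}{9}\zeta_2+\frac{26}{3}\zeta_3+8\zeta_4 .
\end{equation}

At three loops we find, up to constants,
\begin{gather}
 zY^{(3)}_{gq}\to-4C_F\ell^3,\qquad zY^{(3)}_F\to-\frac{16}{3}\ell^3+16\zeta_2\ell,\nn\\
 zY^{(3)}_A\to-\frac43\ell^3-\frac{26}{3}\ell^2+\Bigl(8\zeta_2-\frac{142}{9}\Bigr)\ell .
\end{gather}
Multiplying by $b^2/4^3=n_f^2/144$ and inserting $\ell=\frac53+\ln z$ gives the $n_f^2$ terms in appendix~B of ref.~\cite{EMV}, which expands in $\alpha_s/\pi$. At four loops the complete $1/z$ terms are
\begin{align}
 zY^{(4)}_{gq}\to{}&4C_F\Bigl(-\ell^4-\frac13-\frac{10}{3}\zeta_3+3\zeta_4\Bigr),\\
 zY^{(4)}_A\to{}&-\ell^4-\frac{26}{3}\ell^3+\Bigl(12\zeta_2-\frac{71}{3}\Bigr)\ell^2+\Bigl(26\zeta_2-\frac{851}{18}\Bigr)\ell\nn\\
 &-\frac{2627}{54}+\frac{74}{3}\zeta_2-\frac{23}{3}\zeta_3-15\zeta_4,\\
 zY^{(4)}_F\to{}&-6\ell^4-\frac{26}{3}\ell^3+\Bigl(24\zeta_2-\frac{89}{3}\Bigr)\ell^2+\Bigl(48\zeta_3+52\zeta_2-\frac{655}{9}\Bigr)\ell\nn\\
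 &-\frac{4661}{54}+\frac{178}{3}\zeta_2+\frac{122}{3}\zeta_3+66\zeta_4 .
\end{align}

\end{document}
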